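# Exact Temporal Renormalization and the Origin of the Three Characteristic Timescales in Supercooled Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zhang, Sun and Gong averaged the energy of supercooled liquids over time blocks of length $s$, gave the result an approximate Boltzmann factor, and found three timescales $s_\alpha,s_\beta,s_\gamma$ by simulation. We calculate these timescales. An exact Boltzmann factor converts the mean energy in a weak temperature ramp into the equilibrium third moment $D_3(s)$. For liquids obeying fictive-temperature relaxation equations, this gives $D_3(s)$ in closed form. For a thermostatted Gaussian landscape with local fictive temperatures, we prove that $D_3$ has exactly one minimum, with $1.45<s_\gamma/\tau_E<1.81$ for every stretching exponent $b$. Here $\tau_E$ is the energy correlation time, so the exponent $\gamma$ of $s_\gamma$ is that of $\tau_E$. The other two timescales have much smaller exponents, proportional to $b\gamma-1$. We also prove a sum rule: the area of the dip in $D_3$ fixes the nonlinearity of aging to within $1.5\%$, whatever the relaxation spectrum.

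**Introduction:** The slow energy fluctuations of a supercooled liquid are hidden by fast vibrations, and a time average exposes them. Building on Ref. [1], Zhang, Sun and Gong [2] treated this average as a Kadanoff transformation. In their simulations the variance is independent of temperature at a block length $s_\alpha$. The third moment has a maximum at a nearly constant $s_\beta$ and a minimum at $s_\gamma\sim|T-T_c|^{-\gamma}$. They proposed that $\gamma$ is a new exponent, while noting that $s_\gamma\approx2\tau_E$. Their framework does not predict the sign, depth or position of the minimum.

Two older lines of work supply our tools. The first relates three-time correlations to quadratic response [3], and includes the Crooks relation [4], its temperature version [5] and its cumulant expansions [6]. The second describes aging by fictive temperatures, which control either one common clock [7] or separate local clocks [8]. Nonlinear responses of glass formers have been calculated before [9,10], and aging has been predicted from the energy autocorrelation with a nonlinearity parameter calibrated by temperature jumps [11]. To our knowledge, the equilibrium third moment implied by the aging equations has not been obtained.

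This work derives that moment, locates its minimum, and establishes its sum rule. All results are analytical. The proofs are in the Supplementary Materials.

**Theoretical Framework:** At each fixed $\beta=1/k_BT$, let the dynamics be Markovian and microscopically reversible with respect to $\pi_\beta=e^{-\beta E}\mu/Z(\beta)$. The reference measure $\mu$ is arbitrary, $E$ is even under time reversal, and averages are assumed smooth in the parameters. Write $U(\beta)=\langle E\rangle$ and

$$E_s=\frac1s\int_0^sE(t)\,dt,\qquad D_k(s)=\langle(E_s-U)^k\rangle. \tag{1}$$

The factor $e^{-\beta E_s}$ of Ref. [2] cannot hold with a temperature-independent density of block states. If it did, we would have $D_2(s)=-\partial_\beta\langle E_s\rangle=-U'=D_2(0)$. However,

$$D_2(0)-D_2(s)=\frac1s\int_0^s\langle(E(t)-E_s)^2\rangle\,dt, \tag{2}$$

which is positive unless the energy is constant in time.

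An exact factor requires two temperatures. Start in equilibrium at $\beta_1=\beta-\Delta/2$ and ramp linearly to $\beta_2=\beta+\Delta/2$ during the block. The generalized work is then $\Delta\cdot E_s$, and the Crooks relation [4,5] reads

$$P_{\beta_1\to\beta_2}(E_s)=\frac{\Omega_s(E_s;\beta_1,\beta_2)\,e^{-\beta_1E_s}}{Z(\beta_1)},\qquad \Omega_s\text{ symmetric in }\beta_1,\beta_2. \tag{3}$$

Cooling and heating thus share one density of block states. It follows that the mean lag behind equilibrium is

$$\mathcal L\equiv\langle E_s\rangle_{\beta_1\to\beta_2}-\frac1\Delta\int_{\beta_1}^{\beta_2}U\,d\beta'=\frac\Delta2D_2(s)+\frac{\Delta^2}{12}D_3(s)+O(\Delta^3). \tag{4}$$

Here $D_2$ and $D_3$ are the equilibrium moments at $\beta$, and $s$ is arbitrary. The entropy produced is $k_B\Delta\cdot\mathcal L$, so $D_3<0$ means that heating dissipates more than cooling. The moment $D_3$ is therefore accessible to calorimetry.

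Equation (4) needs only a law for the *mean* energy. We write its slow part as $\sum_iu_i$ and assume the multiparameter relaxation law

$$\dot u_i=-\frac{u_i-U_i(\beta)}{\tau_i(\beta,\beta_1^f,\beta_2^f,\dots)},\qquad u_j\equiv U_j(\beta^f_j). \tag{5}$$

The second relation defines the fictive inverse temperatures $\beta_j^f$. The law is needed only to second order about equilibrium, where we define

$$\lambda_i=\frac1{\tau_i},\quad \sigma_i^2=-U_i',\quad \kappa_i=U_i'',\quad h_{ij}=\frac{\partial\ln\tau_i}{\partial\beta^f_j},\quad \Phi_i(t)=\frac{1-e^{-\lambda_it}}{\lambda_i}.$$

The first order of Eq. (4) gives the familiar autocorrelation $G(t)=\sum_i\sigma_i^2e^{-\lambda_it}$, with $G(0)\equiv\sigma^2$. The second order gives our central formula:

$$D_3(s)=6\sum_i\kappa_i\int_0^1p(1-p)e^{-\lambda_isp}dp-\sum_{i,j}\sigma_i^2h_{ij}f_{ij}(s), \tag{6}$$

$$f_{ij}(s)=\frac{12\lambda_i}{s^3}\int_0^s\Phi_i(s-r)\Phi_i(r)\Phi_j(r)\,dr>0.$$

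Because Eq. (4) is linear in the mean energy, a vibrational response adds its own terms to $D_2$ and $D_3$. Continuous spectra are understood as limits of finite ones. They include the stretched exponential $G=\sigma^2e^{-(t/\tau_E)^b}$ with $0<b\le1$, which is a positive mixture of exponentials [12].

**Results and Discussion:** For blocks much longer than the vibrations and much shorter than $\tau_E$, the moments reduce to $D_2=\sigma^2$ and $D_3=\sum_i\kappa_i=-d\sigma^2/d\beta$. The frozen variance and the nearly vanishing maximum of $D_3$ in Ref. [2] therefore express the same property, a Gaussian energy landscape [13]. If $\sigma^2$ and the weights $\sigma_i^2/\sigma^2$ are independent of temperature, every $\kappa_i$ vanishes. We assume this from now on.

Let $h=\sigma^{-2}\sum_{ij}\sigma_i^2h_{ij}>0$. In the usual notation $h=(1-x)H$, where $H=d\ln\tau_E/d\beta$ is the activation energy and $x$ is Narayanaswamy's nonlinearity parameter. For a common clock, $h_{ij}=h\sigma_j^2/\sigma^2$, and Eq. (6) becomes

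$$D_3(s)=-\frac{12h\sigma^2}{s^3}\int_0^s\Phi(r)\,[\Phi(r)+\Phi(s-r)-\Phi(s)]\,dr,\qquad \Phi(t)=\int_0^t\frac{G}{\sigma^2}. \tag{7}$$

For local clocks, $h_{ij}=h\delta_{ij}$, and it becomes

$$D_3(s)=hs\int_0^2B(k)\,G'(ks)\,dk,\qquad B(k)=\begin{cases}k^2(6-5k),&k\le1,\\(2-k)^3,&k\ge1.\end{cases} \tag{8}$$

Both expressions are negative and vanish as $s\to0$ and $s\to\infty$. Low-energy fluctuations relax more slowly, so they survive the averaging longer. In either case $G(t)$ fixes the whole shape of the dip, and $h$ sets only its depth. In discussing the three timescales we take $G$ to be a stretched exponential with fixed $b$.

The first two timescales result from competition with the vibrations. Suppose the vibrational tails are $\partial_TD_2^{\rm vib}=a_2s^{-m}$ and $D_3^{\rm vib}=-a_3s^{-n}$, with $m,n\ge1$. Independent vibrations generically have $m=1$ and $n=2$. The signs $a_2,a_3>0$ are inputs taken from Ref. [2]. For $s\ll\tau_E$ the slow contributions are

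$$D_2\simeq\sigma^2\left[1-\frac{2(s/\tau_E)^b}{(1+b)(2+b)}\right],\qquad D_3\simeq-q_bh\sigma^2(s/\tau_E)^b,$$

where the number $q_b>0$ is given by Eq. (7) or (8). Solving $\partial_TD_2=0$ and $\partial_sD_3=0$ for the total moments gives

$$s_\alpha^{m+b}\simeq\frac{(1+b)(2+b)\,a_2k_BT^2}{2b\sigma^2}\,\frac{\tau_E^b}{H},\qquad s_\beta^{n+b}\simeq\frac{na_3}{bq_b(1-x)\sigma^2}\,\frac{\tau_E^b}{H}. \tag{9}$$

These hold while the roots lie in the vibrational tails, with relative errors of order $(s/\tau_E)^b$. If $\tau_E\propto(T-T_c)^{-\gamma}$, then $H\propto T^2/(T-T_c)$. With regular prefactors,

$$s_\alpha\propto(T-T_c)^{-\frac{b\gamma-1}{m+b}},\qquad s_\beta\propto(T-T_c)^{-\frac{b\gamma-1}{n+b}}. \tag{10}$$

Ref. [2] finds $\gamma\approx2$ for its two mixtures. For $\gamma=2$, both exponents are at most $1/2$, and both vanish at $b=1/2$. Two timescales can thus stay almost fixed while the third diverges.

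For the third timescale we consider the slow part alone, as is appropriate when $\tau_E$ greatly exceeds the vibrational times. We prove that, for every $0<b\le1$, Eq. (8) has exactly one stationary point $s_\gamma$, and that

$$1.45<\frac{s_\gamma}{\tau_E}<c_0=\exp\frac{44\ln2-12\ln^22-22}{24\ln2-12}=1.803\ldots \tag{11}$$

The upper constant is sharp and is approached as $b\to0$. The lower constant is within about $3\%$ of optimal, since the ratio is $1.495$ at $b=1$. The ratio depends on $b$ alone, so $s_\gamma$ and $\tau_E$ have the same $T_c$ and the same exponent.

A common clock also gives $s_\gamma\propto\tau_E$. In that case, however, $(s_\gamma/\tau_E)^b\to1/2$ as $b\to0$, so the ratio tends to zero. For broad spectra, the position of the dip therefore distinguishes local clocks from a common clock using equilibrium data alone.

The area of the dip hardly depends on this distinction. Take any spectrum and any couplings with $\sigma_i^2h_{ij}=\sigma_j^2h_{ji}\ge0$, which includes both kinds of clock and their mixtures. Then

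$$\frac32\le-\frac1{h\sigma^2}\int_0^\infty D_3(s)\,\frac{ds}s\le8\ln2-4=1.545\ldots \tag{12}$$

Local clocks attain the upper bound. This sum rule determines $h=(1-x)H$ to within $\pm1.5\%$ from fluctuations at one temperature. It supplies the parameter that Ref. [11] calibrated by aging runs.

The runs of Ref. [2] were made at constant total energy, so the vibrations act as a finite bath. Take the bath's inverse temperature to be linear in its energy, and let $w$ be the slow fraction of the total heat capacity. Equation (6) then holds for the slow energy with modified functions $\Phi_i$ and with

$$h_{ij}\to h_{ij}-wH\sigma_j^2/\sigma^2. \tag{13}$$

For a common clock, Eqs. (7) and (12) hold with the microcanonical $G$ and with $h\to h-wH$. A dip then occurs exactly when $1-x>w$. For local clocks, $s_\gamma/\tau_E$ depends on $w$ and $x$ as well as $b$. The reported ratio of about 2 lies slightly above the thermostatted interval (11). A quantitative test needs either these parameters or thermostatted runs.

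A weaker link between $s_\gamma$ and $\tau_E$ holds in any ensemble, without Eq. (5). Divide the sample into $N_c$ cells whose energies have fourth central moments at most $\mu_4$. Let each cell have at most $z$ neighbors, itself included. Suppose that two groups of cells have independent histories whenever no cell of one neighbors a cell of the other. The choice $N_c=z=1$ is always allowed. With $\Xi^2=z^9N_c\mu_4$,

$$|D_3(s)|\le\Xi\sqrt{D_2(s)},\qquad |D_3(s)-D_3(0)|\le3\Xi\sqrt{D_2(0)-D_2(s)}. \tag{14}$$

Apply this to a slow energy with $D_3(0)=0$ and a dip of depth $\varepsilon\Xi\sigma$. The stretched exponential satisfies $D_2(s)\le2\sigma^2\Gamma(1+1/b)\tau_E/s$ and $D_2(0)-D_2(s)\le\sigma^2(s/\tau_E)^b$. Hence

$$(\varepsilon/3)^{2/b}\le s_\gamma/\tau_E\le2\Gamma(1+1/b)/\varepsilon^2.$$

A separate exponent for $s_\gamma$ is possible only if the normalized depth $\varepsilon$ becomes arbitrarily small near $T_c$.

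**Summary:** An exact two-temperature Boltzmann factor turns the aging equations into a closed formula for the renormalized third moment. 1) The plateau in $D_2$ and the nearly vanishing maximum of $D_3$ both reflect a Gaussian landscape, and $s_\alpha,s_\beta$ have the reduced exponents (10). 2) The timescale $s_\gamma$ is proportional to $\tau_E$, with the bounds (11) for local clocks. 3) The area of the dip measures the nonlinearity of aging. Equations (3), (4) and (14) need no relaxation model. The other results rest on Eq. (5), which is exact in the large-size limit of the models constructed below and is an assumption for real liquids. The function $\tau_E(T)$ is an input throughout.

# Supplementary Materials

**Derivation of Eqs. (3) and (4):** We recall the path argument of Refs. [4,5]. Sample the block at states $X_1,\dots,X_K$, so that $E_s=K^{-1}\sum_kE(X_k)$. Let $\pi_k$ be the equilibrium law at $\beta_1+k\Delta/K$. Draw $X_1$ from $\pi_0$, and evolve $X_k\to X_{k+1}$ with the dynamics belonging to $\pi_k$. By microscopic reversibility, the weight of this path divided by that of its time reverse in the opposite ramp is

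$$\frac{\pi_0(X_1)}{\pi_K(X_K)}\prod_{k=1}^{K-1}\frac{\pi_k(X_{k+1})}{\pi_k(X_k)}=\prod_{k=1}^K\frac{\pi_{k-1}(X_k)}{\pi_k(X_k)}=\frac{Z(\beta_2)}{Z(\beta_1)}e^{(\beta_2-\beta_1)E_s}.$$

Summing over paths at fixed $E_s$ proves Eq. (3) for every $K$, and hence for the continuous ramp.

Put $\Psi(\theta)=\ln\int\Omega_se^{-\theta E_s}dE_s$. Normalization of the two ramps gives $\Psi=\ln Z$ at both $\beta_1$ and $\beta_2$. Also $\langle E_s\rangle_{\beta_1\to\beta_2}=-\Psi'(\beta_1)$. Therefore

$$\mathcal L=\frac{\Psi(\beta_2)-\Psi(\beta_1)}\Delta-\Psi'(\beta_1)=\Delta\int_{-1/2}^{1/2}\left(\tfrac12-v\right)\Psi''(\beta+v\Delta)\,dv.$$

Since $\Omega_s$ is even in $\Delta$, we have $\Psi''(\beta+v\Delta)=D_2-v\Delta D_3+O(\Delta^2)$. Integration gives Eq. (4).

**Derivation of Eqs. (6)–(8):** Write $\beta(t)=\beta+\Delta\,\eta(t)$ with $\eta=t/s-1/2$, and let $\ell_i=u_i-U_i(\beta(t))$. Let $H_i$ be the derivative of $\ln\tau_i$ with respect to $\beta$ along equilibrium states. To first order, $\beta_j^f=\beta(t)-\ell_j/\sigma_j^2$. Equation (5) becomes

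$$\dot\ell_i=-\lambda_i\Big[1-H_i\Delta\,\eta+\sum_jh_{ij}\frac{\ell_j}{\sigma_j^2}\Big]\ell_i+\frac\Delta s(\sigma_i^2-\kappa_i\Delta\,\eta)+O(\Delta^3),$$

with $\ell_i(0)=0$. The coefficient of $\Delta$ in $\ell_i$ is $\sigma_i^2\Phi_i/s$. Equation (4) then gives $s^2D_2=2\sum_i\sigma_i^2\int_0^s\Phi_i$, and $G=\frac12(s^2D_2)''$ is as stated. The coefficient of $\Delta^2$ solves

$$\dot\ell_i^{(2)}+\lambda_i\ell_i^{(2)}=\frac{\lambda_i\sigma_i^2\Phi_i}{s}\Big[H_i\eta-\sum_jh_{ij}\frac{\Phi_j}s\Big]-\frac{\kappa_i\eta}s\equiv J_i.$$

Its block average is $s^{-1}\int_0^s\Phi_i(s-r)J_i(r)\,dr$. By Eq. (4), $D_3$ is twelve times the sum of these averages. The $H_i$ term vanishes because it is odd under $r\to s-r$. The $h_{ij}$ term gives $f_{ij}$. The $\kappa_i$ term follows from $\int_{ps}^s\eta\,dr=sp(1-p)/2$. This proves Eq. (6).

Equation (7) follows from the identity

$$\lambda_i\Phi_i(r)\Phi_i(s-r)=\Phi_i(r)+\Phi_i(s-r)-\Phi_i(s). \tag{S1}$$

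With $a=\lambda_is$, direct integration gives

$$f_{ii}=\frac{12}{a^3}\left[a-\tfrac52+2(1+a)e^{-a}+\tfrac12e^{-2a}\right]=a\int_0^2B(k)e^{-ak}dk, \tag{S2}$$

which proves Eq. (8). The maximum of (S2) solves $(2a^2+6a+6)e^{-a}+(a+\frac32)e^{-2a}=\frac{15}2-2a$, giving $a\approx1.495$.

**Reversible models that realize Eq. (5):** Let $E=N\sum_ie_i$, with finitely many modes obeying

$$de_i=\left[-M_i\,(Ae+\beta\mathbf 1)_i+N^{-1}\partial_iM_i\right]dt+\sqrt{2M_i/N}\,d\xi_i.$$

Here the $\xi_i$ are independent Wiener processes and $A$ is symmetric positive definite. The mobilities $M_i(\beta,e)>0$ are arbitrary smooth functions, constant outside a bounded set. The process is reversible with respect to $\exp(-Ne^TAe/2-\beta E)$.

Solutions of stochastic equations whose coefficients have bounded derivatives of all orders are smooth, in every $L^p$, in their parameters and initial data [14]. The Gaussian initial state is affine in $\Delta$ and $N^{-1/2}$. Hence $\mathcal L/N$ is jointly smooth in these two variables, and the limit $N\to\infty$ commutes with the expansion (4).

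For diagonal $A$, the noiseless equation is Eq. (5) with $\kappa_i=0$ and arbitrary $h_{ij}$. So $D_3/N$ converges to the value given by Eq. (6). Non-diagonal $A$ realizes the isolated case treated below.

**Proof of Eq. (11):** Set $\tau_E=1$, $\nu(k)=B(k)/k$, $W=\ln(ks)$, $v=bW$ and $y=e^v$. Integrals run over $0<k<2$. By Eq. (8), the depth $\mathcal D=-D_3/h\sigma^2$ satisfies

$$\mathcal D=b\int\nu\,ye^{-y}dk,\qquad s\mathcal D'=\frac{b^2}{e}I,\qquad I=\int\nu\,y(1-y)e^{1-y}dk.$$

*Uniqueness.* The function $ye^{-y}$ is log-concave in $v$. The function $B$ is log-concave in $\ln k$, because both pieces are and their slopes agree at $k=1$. Convolutions of log-concave functions are log-concave [15], so $\mathcal D$ is log-concave in $\ln s$. It is also positive, analytic, and vanishes at both ends. It therefore has exactly one stationary point, at which $I$ changes from positive to negative.

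*Lower bound.* The remainder $e^u-1-u-u^2/2$ has the sign of $u$. Taking $u=1-y$ gives

$$y(1-y)e^{1-y}\ge-\tfrac12vQ(v),\qquad Q=y\,\frac{e^v-1}v\,(y^2-4y+5).$$

To see that $Q$ is increasing, write

$$\frac{d\ln Q}{dv}=1+\frac d{dv}\ln\int_0^1e^{tv}dt+\frac{2y^2-4y}{y^2-4y+5}.$$

The middle term is positive, and is at least $1/2$ for $v\ge0$. The last term is at least $-1$ for $y\le1$, because $(3y-5)(y-1)\ge0$ there. It always exceeds $-3/2$, because $7y^2-20y+15>0$. The sum is therefore positive.

It follows that $WQ(bW)\le WQ(W)$ for either sign of $W$. The moments $\int k^jB\,dk$ for $j=0,1,2,3$ are $1,\frac45,\frac{11}{15},\frac{26}{35}$. Thus

$$I\ge-\frac b2\int\nu\,WQ(W)\,dk=\frac{bs}2\left(5-\frac{36}5s+\frac{11}3s^2-\frac{26}{35}s^3\right).$$

The bracket equals $0.0044\ldots>0$ at $s=1.45$, so $s_\gamma>1.45$.

*Upper bound.* Write $I=-b\int\nu\,WR(bW)\,dk$, where $R(v)=ye^{1-y}(e^v-1)/v$. The function $R$ is bounded and $R(0)=1$. Elementary integration gives

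$$\int\nu\,dk=8\ln2-4,\qquad\int\nu\ln k\,dk=4\ln^22-\tfrac{44}3\ln2+\tfrac{22}3. \tag{S3}$$

Hence $\int\nu W\,dk=(8\ln2-4)\ln(s/c_0)$. By dominated convergence, $s_\gamma\to c_0$ as $b\to0$.

Now set $s=c_0$, so that $-I/b=\int\nu\,W[R(bW)-1]\,dk$.

For $W<0$, use $R(v)\le(e^v-1)/v$ and the convexity of the right side. They give $W[R(bW)-1]\ge b(e^W-1-W)$. This region contributes at least

$$b\int_0^{1/c_0}(6k-5k^2)\,[c_0k-1-\ln(c_0k)]\,dk=b\left(\frac1{2c_0^2}-\frac5{36c_0^3}\right)>0.129\,b.$$

For $W>0$, let $g(v)=1+\frac32v-e^v$, which is concave with $g(0)=0$. Since $(e^v-1)/v\ge e^{v/2}$,

$$R(bW)-1\ge\ln R(bW)\ge g(bW)\ge b\,g(W).$$

We have $g\ge0$ on $[0,\frac34]$, because $e^{3/4}<17/8$. Where $W>\frac34$, we have $k>1$ and $g(W)\ge\frac{17}8-c_0k\ge-c_0(k-1)$. Also $W\le\ln(2c_0)$ and $\nu\le(2-k)^3$ there. The region $W>0$ therefore contributes at least

$$-b\,c_0\ln(2c_0)\int_1^2(k-1)(2-k)^3dk=-\frac{b\,c_0\ln(2c_0)}{20}>-0.117\,b.$$

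The total is positive, so $I<0$ and $s_\gamma<c_0$.

*Common clock.* With $Y=s^b$ and $p=p_1+p_2$, Eq. (7) reads

$$\frac{\mathcal D}b=12\int_0^1dr\int_0^rdq\int_0^rdp_1\int_0^{1-r}dp_2\;\frac{Yp^b\,e^{-Y(p^b+q^b)}}p.$$

The numerator is bounded by 1. As $b\to0$ at fixed $p,q>0$, it tends to $Ye^{-2Y}$ uniformly in $Y\ge0$. Since $1/p$ is integrable on this domain, $\mathcal D/b$ tends uniformly to a positive multiple of $Ye^{-2Y}$. Its global maximizers therefore tend to $Y=1/2$.

**Proof of Eq. (12):** Let $S_i(r)=[\Phi_i(r)+\Phi_i(s-r)]/s$, with $r$ uniform on $[0,s]$. Its mean $d_i(s)$ goes from 1 at $s=0$ to 0 at $s=\infty$, and $\Phi_i(s)/s=d_i+sd_i'/2$. Equation (S1) and the symmetry $r\to s-r$ give

$$f_{ij}=-3s\,d_jd_i'+6\,\mathrm{cov}_r(S_i,S_j).$$

Therefore

$$\frac12\int_0^\infty(f_{ij}+f_{ji})\frac{ds}s=\frac32+c_{ij},\qquad c_{ij}=6\int_0^\infty\mathrm{cov}_r(S_i,S_j)\frac{ds}s.$$

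Every $S_i$ is a decreasing function of $|r-s/2|$, so the covariance is nonnegative and $c_{ij}\ge0$. Equations (S2) and (S3) give $c_{ii}=8\ln2-\frac{11}2$ for every rate $\lambda_i$. By the Cauchy–Schwarz inequality, $c_{ij}\le\sqrt{c_{ii}c_{jj}}=8\ln2-\frac{11}2$. Averaging with the symmetric nonnegative weights $\sigma_i^2h_{ij}/h\sigma^2$ proves Eq. (12).

**Isolated samples, Eq. (13):** Measure the $u_i$ from equilibrium. Let $\sigma_B^2=k_BT^2C_{\rm vib}$, so that $w=\sigma^2/(\sigma^2+\sigma_B^2)$, and take all $H_i=H$. Since $\mu$ is arbitrary, Eq. (4) applies to a ramp $\theta=\Delta\,\eta(t)$ of an auxiliary weight $e^{-\theta\sum u_i}$. The modes then see a shift $\delta\beta_B=\theta+\sum_iu_i/\sigma_B^2$ of the inverse temperature.

Put $F_i=\delta\beta_B+u_i/\sigma_i^2$, $A_{ij}=\delta_{ij}/\sigma_i^2+1/\sigma_B^2$ and $M=\mathrm{diag}(\sigma_i^2/\tau_i)$. Equation (5) becomes $\dot F=\dot\theta\mathbf 1-AMF$, and the instantaneous lag is $\mathbf 1^TA^{-1}F$. Eliminating the $u_i$ gives $\delta\beta_B=(1-w)\theta+w\sum_j\sigma_j^2F_j/\sigma^2$. Hence

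$$\delta\ln\tau_i=H\delta\beta_B-\sum_jh_{ij}F_j=(1-w)H\theta-\sum_j\left(h_{ij}-wH\frac{\sigma_j^2}{\sigma^2}\right)F_j.$$

To first order, $F=\Delta\,\psi/s$ with $\psi(t)=\int_0^te^{-AMt'}\mathbf 1\,dt'$, where $M$ takes its equilibrium value. By variation of constants, the second-order part of $\mathcal L$ is

$$-\frac\Delta{s^2}\int_0^s\psi(s-r)^T\delta M(r)\,\psi(r)\,dr,\qquad\delta M_{ii}=-\lambda_i\sigma_i^2\,\delta\ln\tau_i.$$

The $\theta$ term is again odd and drops out. What remains is Eq. (6) with $\Phi_i\to\psi_i$ and the replacement (13).

The autocorrelation is now $G(t)=\mathbf 1^TA^{-1}e^{-AMt}\mathbf 1$, and $(A^{-1}\mathbf 1)_j=(1-w)\sigma_j^2$. Consequently,

$$\sum_j\frac{\sigma_j^2}{\sigma^2}\psi_j(r)=\int_0^r\frac{G}{G(0)},\qquad\psi(t)^TM\psi(r)=-\int_0^t\!\!\int_0^rG'(t'+r')\,dr'dt'.$$

For a common clock these identities reproduce Eq. (7), with $\sigma^2\to G(0)$ and $h\to h-wH$. Diagonalizing $A^{1/2}MA^{1/2}$ shows that $G$ is still a positive mixture of exponentials, so Eq. (12) carries over.

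**Proof of Eq. (14):** Center all cell energies. Let $X$, $Y=\sum_cY_c$ and $Y'=\sum_cY'_c$ be sums of centered functions of single-cell histories, with $\langle Y_c^4\rangle,\langle Y_c'^4\rangle\le\mu_4$. Time averages satisfy this bound by Jensen's inequality.

If the cells $c,c'$ are more than two steps apart, no cell neighbors both. Every term of $\langle XY_cY'_{c'}\rangle$ then contains an independent centered factor and vanishes. Hence

$$\langle XYY'\rangle=\mathrm{Cov}\Big(X,\sum_cV_c\Big),\qquad V_c=Y_c\sum_{\mathrm{dist}(c,c')\le2}Y'_{c'}.$$

Each $V_c$ has $\langle V_c^2\rangle\le z^4\mu_4$. It is independent of every $V_{c'}$ more than five steps away, which leaves at most $z^5$ cells $c'$. Thus $\mathrm{Var}\sum_cV_c\le\Xi^2$, and $|\langle XYY'\rangle|\le\Xi\sqrt{\mathrm{Var}X}$.

Taking $X=Y=Y'=E_s$ gives the first inequality. For the second, use Eq. (2) to choose $t$ with $\mathrm{Var}[E(t)-E_s]\le D_2(0)-D_2(s)$. Then apply the bound to each of the three terms of

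$$E(t)^3-E_s^3=[E(t)-E_s]\,[E(t)^2+E(t)E_s+E_s^2].$$
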